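\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem,style=definition]{definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\title{A Memory Bound for the Experts Problem by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online learning with expert advice, an algorithm predicts an outcome on each of $T$ days and
tries to make nearly as few mistakes as the best of $n$ experts. Srinivas, Woodruff, Xu, and Zhou
(STOC 2022) proved that average regret $\delta$ requires $\Omega(n/(\delta^2T))$ bits of memory,
even on i.i.d.\ streams with binary costs. Their proof passes through a detection problem and
bounds the information in a transcript, as does an earlier regret bound of Shamir.

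We give a short counting proof. We pair each expert with its negation and show that, for a random
choice of the good expert, every rectangle of streams keeps nearly all of its uniform
probability, on a logarithmic scale. The theorem follows by summing over rectangles. The proof uses
the inequalities of Jensen and Chebyshev and the AM--GM inequality, with no entropy, divergence, or
intermediate problem. It gives explicit constants for every stream length, every regret below
$1/2$, and every failure probability below $1/2$.
\end{abstract}

\section{Introduction}

The experts problem asks how well one can forecast with the help of $n$ advisers of unknown
quality. On each of $T$ days the experts announce predictions, the algorithm makes its own, and
the outcome is revealed. The \emph{regret} is the error rate of the algorithm minus that of the
best expert in hindsight. Randomized weighted majority~\cite{LW94} has expected regret
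$O(\sqrt{(\log n)/T})$, but it keeps a weight for each expert.

Srinivas, Woodruff, Xu, and Zhou~\cite{SWXZ22} asked how much of this memory is needed. Their main
lower bound is that regret $\delta$ requires $\Omega(n/(\delta^2T))$ bits. The expression has an
easy interpretation. With $s$ bits one can watch about $s$ experts at a time, and it takes about
$1/\delta^2$ days to recognize a good one, so only about $s\delta^2T$ experts ever get a trial. The
known proofs need considerably more machinery than this picture suggests, which raises a question:
\begin{quote}
\textit{Does the memory lower bound for the experts problem follow from directly counting the
possible runs of the algorithm?}
\end{quote}

\paragraph{Prior Work on the Experts Problem.}
The paper~\cite{SWXZ22} also gives low-memory algorithms for random-order streams and for streams
with a very accurate expert; we do not revisit these. Peng and Zhang~\cite{PZ23} obtained vanishing
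regret in sublinear space on arbitrary streams fixed in advance. Peng and Rubinstein~\cite{PR23}
then matched the lower bound on such streams up to polylogarithmic factors.

\subsection{Setup of Online Learning with Experts}

Predictions and outcomes lie in $\{\pm1\}$. A wrong prediction costs $1$ and a correct one costs
$0$. An algorithm with $s$ bits of memory enters day $t$ in a state $S_{t-1}\in\{0,1\}^s$. It reads
the advice of all the experts and predicts $\widehat y_t$. It then sees the outcome $y_t$ and
computes $S_t$, with that day's advice still in view. Only the state is charged: the algorithm has
free access to $t$ and to a random string that is independent of the stream. An algorithm that
selects an expert and then reads all the costs is a special case.

The \emph{score} of the algorithm is $G=\sum_{t=1}^T\widehat y_ty_t$, and the score $G_j$ of expert
$j$ is defined in the same way. A score of $G$ means $(T-G)/2$ mistakes, so
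\[
\text{regret}=\frac{\max_jG_j-G}{2T}.
\]

\paragraph{Streaming Models.}
A stream is \emph{i.i.d.}\ if the pairs (advice, outcome) of the $T$ days are independent draws from
one distribution. Such a stream is a mixture of randomly ordered streams, and also a mixture of
fixed streams. A lower bound for i.i.d.\ streams therefore holds in the random-order and
arbitrary-order models as well.

\subsection{Our Contributions}

We give a self-contained proof of the following explicit form of \cite[Theorem~1]{SWXZ22}.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $n\ge2$, $T\ge1$, and $0\le\delta,p<\frac12$. Suppose that an algorithm with $s$ bits of memory
has regret at most $\delta$ with probability at least $1-p$ on every i.i.d.\ stream with binary
predictions and outcomes. Then
\[
s\;\ge\;\frac{(\frac12-p)^2(\frac12-\delta)^2}{24}\cdot\frac{n}{1+\delta^2T}.
\]
\end{restatable}

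For fixed $\delta>0$ and $p$, this is the bound $\Omega(n/(\delta^2T))$ stated in~\cite{SWXZ22}.
When $\delta^2T\ge1$, as is assumed in the proof given there, the last factor is at least
$n/(2\delta^2T)$. Thus the constant does not deteriorate as $\delta\to0$, and $\delta$ may depend on
$n$ and $T$.

\subsection{Related Work on the Experts Problem}

\paragraph{Information Complexity.}
The proof in~\cite{SWXZ22} combines a strong data processing inequality~\cite{ZDJW13}, the
distributed data processing inequality of~\cite{BGMNW16}, a direct sum argument, and a reduction
from detecting one biased coin among many. That reduction masks each day with a random bit, so that
the outcomes are unpredictable when no coin is biased. Our uniformly random outcome serves the same
purpose, and we take this idea from them. Further work on such detection problems, including
\cite{DS18,GHPS26,KJ26}, also uses information complexity.

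\paragraph{Hide-and-Seek.}
The closest earlier result is due to Shamir~\cite[Theorems 2 and 4]{Sha14}. He showed that a learner
who selects experts and retains $s$ bits from each day has expected regret
$\Omega(\min\{1,\sqrt{n/(sT)}\})$, which is the same tradeoff. His proof reduces from locating a
biased coordinate. It measures the effect of the bias on each message by relative entropy, compares
this with a $\chi^2$-divergence, bounds that by a mutual information, and averages over the
coordinates. In our proof, one inequality about a set (Lemma~\ref{lem:day}) takes the place of this
sequence of comparisons.

\paragraph{Conditional Means.}
A large subset of the cube has its centroid near the origin. This is the level-one inequality, also
called Chang's inequality (see~\cite{IMR14}); we include its standard one-line proof
as~\eqref{eq:level}. Han, \"Ozg\"ur, and Weissman~\cite{HOW18} and Acharya, Canonne, Sun, and
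Tyagi~\cite{ACST20} used inequalities of this kind to avoid strong data processing in distributed
estimation. They apply them on average over messages, to bound distances between distributions of
transcripts. We apply the inequality to one run at a time.

\paragraph{Rectangles.}
Comparing two measures on every rectangle is the classical corruption method of communication
complexity (see~\cite{KN97}). Using perturbations of both signs to cancel a first-order term is also
a known device. For example, Chakrabarti and Regev~\cite{CR12} use it on rectangles in their lower
bound for Gap-Hamming-Distance. What we add is the geometric-mean inequality of
Lemma~\ref{lem:day}, which multiplies across days and so lets these ideas prove the memory bound
directly.

\subsection{Overview of our Techniques}

On a uniformly random stream, any algorithm has score at most $0$ with probability at least
$\frac12$. We show that this event stays likely when a random expert is given correlation $\eps$
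with the outcome, for a suitable $\eps>2\delta$. The event is a disjoint union of at most
$2^{(s+1)T}$ rectangles $A_1\times\dots\times A_T$, so we can treat one rectangle at a time.

Making an expert good multiplies the probability of a set $A_t$ by a factor $1+\eps m_i$. Making its
negation good multiplies it by $1-\eps m_i$. The product is $1-\eps^2m_i^2$, which is where
$\delta^2$ comes from. The sum of $m_i^2$ over all the experts is at most $2\ln(1/\Pr[A_t])$, which
is where $n$ comes from. We average over the good expert with a \emph{geometric} mean, because the
bounds for the $T$ days can then simply be multiplied.

\subsection{Technical Preliminaries}

Besides the inequalities of Jensen and Chebyshev and the AM--GM inequality, the proof of
Theorem~\ref{thm:main} uses only that $1+u\le e^u$ and $\cosh u\le e^{u^2/2}$ for real $u$. We write
$[k]=\{1,\dots,k\}$, $\|\cdot\|$ for the Euclidean norm, and $\nu^T$ for the law of $T$ independent
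draws from $\nu$. A \emph{rectangle} in $D^T$ is a set $A_1\times\dots\times A_T$ with each
$A_t\subseteq D$.

\section{Lower Bound for All Streaming Models}

\begin{definition}[Paired experts]\label{def:hard}
Let $k=\lfloor n/2\rfloor$. A day is a point $(x,y)$ of $D=\{\pm1\}^k\times\{\pm1\}$. Its outcome is
$y$, and expert $j=(i,\sigma)\in[k]\times\{\pm1\}$ predicts $\sigma x_i$. If $n$ is odd, the
remaining expert copies one of these $2k$. Let $\mu$ be uniform on $D$. Given $\eps\in(0,1)$, define
\[
\mu_{i,\sigma}(x,y)=(1+\eps\sigma x_iy)\,\mu(x,y),
\qquad\qquad
\lambda=\frac{\eps^2}{1-\eps^2}.
\]
\end{definition}

Under $\mu_j$, the vector $x$ is uniform and the outcome agrees with expert $j$ with probability
$(1+\eps)/2$. Below, $j$ ranges over the $2k$ pairs $(i,\sigma)$.

\subsection{Lower Bound on the Probability of Rectangles}

\begin{lemma}[One-day lemma]\label{lem:day}
Every $A\subseteq D$ satisfies $\ \prod_j\mu_j(A)^{1/(2k)}\ge\mu(A)^{1+\lambda/k}$.
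\end{lemma}

\begin{proof}
We may assume that $A$ is nonempty. Under $\mu$, the vector $z=yx$ is uniform on $\{\pm1\}^k$. Let
$m=\E_\mu[z\mid A]\in[-1,1]^k$, so that $\mu_{i,\sigma}(A)=(1+\eps\sigma m_i)\mu(A)$. By Jensen's
inequality,
\begin{equation}\label{eq:level}
\mu(A)\,e^{\|m\|^2}
\le\mu(A)\,\E_\mu\big[e^{\langle m,z\rangle}\mid A\big]
\le\E_\mu\big[e^{\langle m,z\rangle}\big]
=\prod_{i=1}^k\cosh m_i
\le e^{\|m\|^2/2}.
\end{equation}
Hence $e^{-\|m\|^2}\ge\mu(A)^2$. Since $m_i^2\le1$, we also have
$(1-\eps^2m_i^2)^{-1}\le1+\lambda m_i^2\le e^{\lambda m_i^2}$. Therefore
\[
\prod_j\mu_j(A)
=\mu(A)^{2k}\prod_{i=1}^k(1-\eps^2m_i^2)
\ge\mu(A)^{2k}e^{-\lambda\|m\|^2}
\ge\mu(A)^{2k+2\lambda}.\qedhere
\]
\end{proof}

\begin{lemma}[Counting lemma]\label{lem:count}
If $E\subseteq D^T$ is a disjoint union of at most $N$ rectangles, then
\[
\frac1{2k}\sum_j\mu_j^T(E)\;\ge\;\mu^T(E)\left(\frac{\mu^T(E)}{N}\right)^{\lambda/k}.
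\]
\end{lemma}

\begin{proof}
For a rectangle $R=A_1\times\dots\times A_T$, the AM--GM inequality and Lemma~\ref{lem:day} give
\begin{equation}\label{eq:rect}
\frac1{2k}\sum_j\mu_j^T(R)
\;\ge\;\prod_{t=1}^T\prod_j\mu_j(A_t)^{1/(2k)}
\;\ge\;\mu^T(R)^{1+\lambda/k}.
\end{equation}
Sum over the rectangles of $E$, adding empty ones so that there are exactly $N$. By convexity of
$u\mapsto u^{1+\lambda/k}$, the right-hand sides total at least $N(\mu^T(E)/N)^{1+\lambda/k}$.
\end{proof}

\subsection{From Rectangles to the Experts Problem}

\thmmain*

\begin{proof}
First, $s\ge1$. Indeed, consider the two constant streams with $x=(1,\dots,1)$ and $y=1$ or $y=-1$.
Each has a perfect expert. An algorithm with no memory predicts in the same way on both, so on one
of them its regret is at least $\frac12$ with probability at least $\frac12$.

Put $\kappa=\frac12-\delta$ and $\gamma=\frac12(\frac12-p)\le\frac14$, and choose $\eps\in(0,1)$ so
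that
\[
\lambda=\frac{1+\delta^2T}{\gamma\kappa^2T}.
\]

\medskip\noindent\textbf{The algorithm often scores at most $0$.}
Fix the random string of the algorithm, and with it the initial state $S_0$. Let $E\subseteq D^T$ be
the event $G\le0$. Under $\mu^T$, each $y_t$ is a fair sign independent of everything seen before
it. The daily scores $b_t=\widehat y_ty_t$ are thus independent fair signs, and
$\mu^T(E)\ge\frac12$ by symmetry.

Call the sequence $(S_t,b_t)_{t\in[T]}$ the \emph{run} of the algorithm. The streams that produce a
given run form a rectangle: $A_t$ is the set of inputs on day $t$ that take the algorithm from
$S_{t-1}$ to $S_t$ with daily score $b_t$. The run determines $G$, so $E$ is a disjoint union of at
most $N=2^{(s+1)T}$ rectangles. As $2N\le2^{3sT}$, Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:alg}
\frac1{2k}\sum_j\Pr_{\mu_j^T}[G\le0]
\;\ge\;\frac12\cdot2^{-3sT\lambda/k}
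\;\ge\;\frac12-\frac{2sT\lambda}{k}.
\end{equation}
This holds for each random string, and hence also on average over the string.

\medskip\noindent\textbf{The good expert usually scores more than $2\delta T$.}
Since $1/\eps^2=1+1/\lambda$ and $\lambda\ge4\delta^2/\kappa^2$, we have
\[
(2\delta/\eps)^2\le4\delta^2+\kappa^2\le(2\delta+\kappa)^2=(1-\kappa)^2,
\]
that is, $2\delta\le\eps-\kappa\eps$. Under $\mu_j^T$, the score $G_j$ has mean $\eps T$ and variance
$(1-\eps^2)T$. By Chebyshev's inequality,
\begin{equation}\label{eq:expert}
\Pr_{\mu_j^T}[G_j\le2\delta T]
\;\le\;\frac{(1-\eps^2)T}{(\kappa\eps T)^2}
\;=\;\frac1{\kappa^2\lambda T}
\;\le\;\gamma.
\end{equation}

\medskip\noindent\textbf{Combining the bounds.}
If $G\le0$, then either $G_j\le2\delta T$ or the regret exceeds $\delta$. So every probability on the
left of~\eqref{eq:alg} is at most $\gamma+p=\frac12-\gamma$. It follows that
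\[
s\;\ge\;\frac{\gamma k}{2\lambda T}\;=\;\frac{\gamma^2\kappa^2k}{2(1+\delta^2T)},
\]
and $k\ge n/3$ gives the theorem.
\end{proof}

\subsection{Remarks on the Lower Bound}

Neither of the following remarks is needed for Theorem~\ref{thm:main}.

\paragraph{Short Streams.}
The term $1$ in $1+\delta^2T$ matters only if $T<1/\delta^2$. In that range no algorithm meets the
guarantee, whatever its memory, once $n$ is large in terms of $\delta>0$ and $p$. Under $\mu^T$, some
expert is perfect with probability at least $1-(1-2^{-T})^k$, and $G\le0$ with probability at least
$\frac12$. So the regret is at least $\frac12$ with probability at least
$\frac12-(1-2^{-1/\delta^2})^k$, which exceeds $p$ for large $k$.

\paragraph{Independent Experts.}
The negated experts can be confined to the analysis. Take $k=n$ and show the algorithm only the
experts $(i,+)$. Under $\mu_{i,+}$ their costs are independent, and we have the masked instance
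of~\cite{SWXZ22}. Suppose that $s\ge1$ and that the guarantee holds just on these $n$ distributions.
Fix the random string, and let $Q_\sigma=\frac1k\sum_i\mu_{i,\sigma}^T$ and $u=2sT\lambda/k$.

Applying AM--GM separately for each sign in~\eqref{eq:rect} gives
$\sqrt{Q_+(R)Q_-(R)}\ge\mu^T(R)^{1+\lambda/k}$. Summing over the rectangles of all runs,
\[
B:=\sum_R\sqrt{Q_+(R)Q_-(R)}\ge N^{-\lambda/k}\ge1-u.
\]
By Cauchy--Schwarz,
$|Q_+(E)-Q_-(E)|\le\frac12\sum_R|Q_+(R)-Q_-(R)|\le\sqrt{1-B^2}\le\sqrt{2u}$.
Together with~\eqref{eq:alg}, this yields $Q_+(E)\ge\frac12-u-\sqrt{u/2}$. Averaging over the string
and using~\eqref{eq:expert} as before, we get $u+\sqrt{u/2}\ge\gamma$. Since $\gamma\le\frac14$, this
forces $u\ge\gamma^2$. The bound of Theorem~\ref{thm:main} thus holds for independent experts, with
its constant multiplied by $\gamma$.

\end{document}
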